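\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\e}{\varepsilon}

\title[Normal forms and gauge orbits of field theories]{Normal forms and gauge orbits\\ of local field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that every algebraic system of field equations, in any dimension and not necessarily variational, is physically equivalent, off a hypersurface in the space of jets, to a local system in an involutive normal form. The gauge transformations of the normal form are irreducible, abelian, and of first order in the fields. They move space-time inside a finite-dimensional ambient space, and the gauge orbits of analytic germs of solutions are classified by a gauge-free system of equations on that space. As a consequence, Cauchy data determine a solution up to local gauge transformations. When the physical modes obey wave equations with a common light cone in dimension three or higher, every gauge symmetry acts on them as a diffeomorphism combined with an internal transformation.
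\end{abstract}
\maketitle

\section{Introduction}

A local field theory will mean here a finite system of partial differential equations, polynomial in the coordinates $x^1,\dots,x^d$, the fields $\phi^a$, and their derivatives. No action is assumed and no symmetry is given in advance. To interpret such a theory one has to know which solutions are gauge equivalent, which quantities tell the inequivalent ones apart, and whether gauge freedom accounts for all the ambiguity of the time evolution. In variational mechanics these questions are addressed by the Dirac--Bergmann algorithm \cite{Dirac}, \cite{HT}. Lyakhovich and Sharapov \cite{LS1} answered them for general ordinary differential equations. They found the gauge symmetries, identified the observables, and replaced the dynamics by a physically equivalent system in an involutive normal form. The problem of locality for $d>1$ was left open there.

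The infinitesimal part of that problem is understood. The gauge generators form a finitely generated module over a Noetherian ring of differential operators and can be computed by Gr\"obner bases. This is explained in \cite{LS2}, where a special algorithm for $d=2$ is also given. For linear equations the gauge invariant quantities form the torsion submodule of the module of the system \cite{Pom}, and the count of degrees of freedom for constant coefficients is treated in \cite{LP}. For general nonlinear field equations we know of no earlier construction of a local involutive form or of a complete set of observables. The mechanical procedure may require inverting spatial differential operators, as pointed out in \cite{LS2}, \cite{LP}.

Even the mechanical notion of an observable is too narrow. Consider the equation
\begin{equation}\label{ex1}
\phi^1_t\phi^2_x-\phi^1_x\phi^2_t=0\,,
\end{equation}
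which has the gauge symmetry $\delta_\e\phi^a=\e\phi^a_x$. Its only gauge invariant local functions are the functions of $t$ and $x$. Nevertheless, a solution with $\phi^1_x\neq0$ satisfies $\phi^2=\Psi(\phi^1)$, and the arbitrary function $\Psi$ is gauge invariant. What can be observed is a relation between local functions.

In this paper we prove that relations of this kind always suffice. For any irreducible system $E$ we construct finitely many local functions $y=(x,z)$ and $u$, and a system $P$ of differential equations for $u$ as functions of $y$. The system $P$ has no gauge symmetries. Every regular analytic solution of $E$ satisfies $u=\Psi(y)$ for a canonically defined solution $\Psi$ of $P$, and two solutions are gauge equivalent exactly when they define the same $\Psi$ up to analytic continuation (Theorem \ref{orbit}). Space-time thus appears as a submanifold $z=z(x)$ of the $y$-space, which the gauge transformations move while keeping $\Psi$ fixed.

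The key fact is that this submanifold is never characteristic for $P$ at a generic solution (Theorem \ref{nonchar}). It yields the involutive normal form (Theorem \ref{normal})
\begin{equation}\label{NF}
\dot w=V+\dot z^\alpha Z_\alpha\,,\qquad C(x,z,w,\nabla z,\nabla w,\dots)=0\,.
\end{equation}
Here $w$ is a finite set of local functions, $\nabla$ denotes spatial derivatives, and $V$, $Z_\alpha$ are rational functions of $x,z,w,\nabla z,\nabla w$. All the gauge symmetries of (\ref{NF}) are generated by the independent commuting transformations
\begin{equation}\label{GT}
\delta_\e z^\alpha=\e^\alpha\,,\qquad \delta_\e w=\e^\alpha Z_\alpha\,.
\end{equation}
This holds whatever the order, reducibility, or algebra of the original gauge generators, and no differential operator is inverted. As in \cite{LS1}, the normal form has the same physical states as $E$, but it is in general not isomorphic to $E$.

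Several classical ideas enter the construction. Splitting a system into equations for orbits and equations along an orbit is the group foliation of Lie and Vessiot \cite{Ves}, \cite{TV}. Finite generation of the invariants of a given pseudogroup is the Lie--Tresse theorem \cite{KL}. Relational observables were introduced in gravity by Bergmann and Komar \cite{BK}, and equations (\ref{NF}) resemble Dirac's parametrized theories \cite{Dirac}. In all these works a group of transformations is given from the start. Here only the equations are given, and the gauge symmetry need not consist of diffeomorphisms and internal transformations. We show, however, that it does act in this way on fields obeying wave equations with a common light cone (Theorem \ref{CM}). This is a classical counterpart, for gauge symmetries on generic backgrounds, of the Coleman--Mandula theorem \cite{CM}. The perturbative no-go results for higher spins are reviewed in \cite{BBS}.

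Section 2 fixes the setting, and Section 3 constructs the system $P$. Section 4 derives the normal form, using Gabber's theorem on characteristic varieties \cite{Gab}. Section 5 classifies the gauge orbits, using the existence theorem of Riquier \cite{Riq}. Wave fields are treated in Section 6.

\section{Regularity conditions and infinitesimal gauge symmetries}

We work over $\C$ and denote the jet coordinates by $\phi^a_\sigma$, where $a=1,\dots,m$ and $\sigma\in\mathbb N^d$. Any polynomial system splits into finitely many irreducible ones \cite{Ritt}, so we assume that $E$ is given by a prime differential ideal of $\C[x,\phi^a_\sigma]$. Let $\A$ be the quotient ring, $K$ its field of fractions, and $D_i$ the total derivatives. Our only regularity condition is $\Delta\neq0$, where $\Delta$ is a nonzero element of $\A$. It will be a product of finitely many factors specified below. We put $\A_\Delta=\A[1/\Delta]$.

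The ring $\D=K[D_1,\dots,D_d]$ is a left and right Noetherian domain. Its subspace of operators of order at most $l$ is denoted by $\D_l$. Let $\Omega^1_K$ be the space of K\"ahler differentials of $K$ over $\C$. A derivation $X$ of $K$ acts on forms by contraction $i_X$ and by the Lie derivative $L_X$, and we write $D_i$ for $L_{D_i}$. The forms
$$
\delta f=df-D_if\,dx^i\,,\qquad f\in K\,,
$$
span a left $\D$-module $\Omega$, and $\Omega^1_K=\Omega\oplus\langle dx^i\rangle$. The module $\Omega$ is generated by the $\delta\phi^a$, and its relations are the linearized field equations.

A \emph{gauge symmetry} is a variation $\delta_\e\phi^a=R^a\e$, with $R^a\in\D$, that solves the linearized equations for every function $\e(x)$. Equivalently, it is a homomorphism $\rho:\Omega\to\D$ with $\rho(\delta\phi^a)=R^a$. These homomorphisms form a submodule of the right module $\D^m$. Hence they have finitely many generators $\rho_1,\dots,\rho_r$, with components $R^a_I$. Define derivations $X_{I\sigma}$ of $K$ by
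$$
\rho_I(\delta f)=\sum_\sigma X_{I\sigma}(f)D^\sigma\,.
$$
They annihilate the $x^i$ and satisfy
\begin{equation}\label{comm}
[X_{I\sigma},D_i]=X_{I,\sigma-e_i}\,,
\end{equation}
where a term whose multi-index has a negative entry is zero.

Let $T\subset\Omega$ be the torsion submodule and put $M=\Omega/T$. A finitely generated torsion-free $\D$-module embeds in a free one, as one sees by tensoring with the skew field of fractions and clearing denominators. Therefore $T=\bigcap_I\ker\rho_I$ and $M\subset\D^r$. So $T$ consists of the gauge invariants of the linearized theory. It is also the common kernel in $\Omega^1_K$ of all the $D_i$ and $X_{I\sigma}$. We put
$$
Q=\Omega^1_K/T=M\oplus\langle dx^i\rangle\,.
$$
The following statement extends the involutivity of the gauge distribution, proved in \cite[Sec.~4]{LS1} for $d=1$.

\begin{prop}\label{frob}
$dT\subset T\wedge\Omega^1_K$. Hence $d$ descends to the exterior algebra of $Q$.
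\end{prop}

\begin{proof}
For $\omega\in T$ let $c(\omega)$ be the class of $d\omega$ in $\Lambda^2_KQ$. The map $c$ is $K$-linear and commutes with the $D_i$, so it is $\D$-linear. Since $i_{D_i}d\omega=D_i\omega\in T$, it takes values in $\Lambda^2_KM$. This module embeds in a direct sum of copies of $\D\otimes_K\D$, on which the $D_i$ act by the Leibniz rule. The latter is torsion-free: its associated graded is a polynomial ring $K[p,p']$, and an operator with symbol $s(p)$ acts there as multiplication by $s(p+p')$. As $T$ is a torsion module, $c=0$.
\end{proof}

\section{Physical observables and the reduced system}

Rank the derivatives $\phi^a_\sigma$ lexicographically by $(|\sigma|,\sigma_1,\dots,\sigma_d,a)$. Call a derivative $b$ \emph{principal} if the class of $\delta b$ in $M$ is a $K$-linear combination of such classes for lower derivatives. Call it \emph{parametric} otherwise. A derivative of a principal derivative is principal. By Dickson's lemma, all the principal derivatives are derivatives of finitely many minimal ones, which we denote collectively by $u$.

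Let $z^\alpha$ be the finitely many parametric derivatives that rank below some $u$, and let $v$ stand for the other parametric derivatives. Put
$$
y=(y^1,\dots,y^n)=(x,z)\,,
$$
and let $q$ run over the $y$'s and $v$'s. The forms $dq$ are a basis of $Q$. Thus the formula
$$
df=\sum_q\partial_qf\,dq\qquad\text{in }Q
$$
defines derivations $\partial_q$ of $K$. They commute, by Proposition \ref{frob} and $d^2=0$. Any derivation $X$ annihilating $T$ is equal to $\sum_qX(q)\partial_q$. This applies in particular to $D_i$ and $X_{I\sigma}$. If $b$ is principal and $q$ is a parametric derivative ranking above $b$, then $\partial_qb=0$.

Write $\partial_A=\partial_{y^A}$ and $u_\kappa=\partial^\kappa u$ for $\kappa\in\mathbb N^n$. Let $B\subset K$ be the $\C$-algebra generated by $y$ and all the $u_\kappa$, and let $F$ be its field of fractions. The $\partial_v$ annihilate $F$, so that
\begin{equation}\label{chain}
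D_if=D_iy^A\,\partial_Af\,,\qquad X_{I\sigma}f=X_{I\sigma}(z^\alpha)\,\partial_\alpha f\qquad (f\in F)\,.
\end{equation}
The polynomial relations among $y$ and the $u_\kappa$ form a prime differential ideal in $n$ independent variables. We call it the \emph{reduced system} $P$. For a solution $\Psi(y)$ of $P$ and $f\in B$, we write $f_\Psi(y)$ for the value of $f$ at $u_\kappa=\partial^\kappa\Psi$.

The derivations $D_i$, $X_{I\sigma}$ have no common kernel on the finite-dimensional space $\langle dy^A\rangle\subset Q$. Hence there are finite $K$-linear combinations $Y_A$ of them with $Y_Ay^{A'}=\delta_A^{A'}$. On $F$ we have $Y_A=\partial_A$. We choose $\Delta$ so that the coefficients of these combinations and of the $R^a_I$ lie in $\A_\Delta$.

\begin{prop}\label{split}
The $v$'s are algebraically independent over $F$. The polynomial ring $B[v]$ is stable under the $D_i$, and
$$
\A\subset B[v]\subset\A_\Delta\,.
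$$
\end{prop}

\begin{proof}
The first claim holds because the $\partial_v$ annihilate $F$ and are dual to the $v$'s. The ring $B[v]$ is stable under all the $\partial_q$. We show by induction on the ranking that it contains every derivative $b$. This is clear if $b$ is parametric or one of the $u$'s. Otherwise $b=D_ib'$ with $b'$ principal, and $b=\sum_qD_iq\,\partial_qb'$. Only the $x$'s and the parametric $q<b'$ contribute to the sum, and for the latter $D_iq<b$. So $b\in B[v]$. Thus $\A\subset B[v]$, and the formula $D_i=\sum_q D_iq\,\partial_q$ gives the stability. Finally, the $X_{I\sigma}$ and hence the $Y_A$ preserve $\A_\Delta$, so $B\subset\A_\Delta$.
\end{proof}

For $f\in F$ put $\theta_f=df-\partial_Af\,dy^A\in T$. The $F$-span $N$ of these forms is the module of the linearized system $P$, with $F[\partial_1,\dots,\partial_n]$ acting by $\partial_A\theta_f=\theta_{\partial_Af}$. Since $K=F(v)$ is purely transcendental over $F$, we have
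$$
\Omega^1_F=N\oplus\langle dy^A\rangle\,,\qquad T=K\otimes_FN\,.
$$
From $d\theta_f=-\theta_{\partial_Af}\wedge dy^A$ we get, for any derivation $X$ annihilating $T$,
\begin{equation}\label{lie}
L_X\theta_f=X(y^A)\,\theta_{\partial_Af}\,.
\end{equation}
Let $N_l$ be the $F$-span of the $\theta_{u_\kappa}$ with $|\kappa|\le l$.

\begin{prop}\label{growth}
$\dim_FN_l=O(l^{d-1})$. In particular, $P$ has no gauge symmetries.
\end{prop}

\begin{proof}
The form $D^\sigma\theta_u$ equals $\delta(D^\sigma u)$ plus lower-ranked terms. So every element of $\Omega$ reduces, modulo $\sum_u\D\theta_u$, to a combination of the $\delta q$ with $q$ parametric. Hence the $\theta_u$ generate $T$. Put $G_l=\sum_u\D_l\theta_u$. Each $\theta_u$ is annihilated by a nonzero operator, so $\dim_KG_l=O(l^{d-1})$.

Choose $c\ge1$ such that all the $\theta_{\partial_Au}$ lie in $G_c$. By (\ref{lie}), $L_{X_{I\sigma}}\theta_u\in G_c$. Induction on $l$ using (\ref{comm}) gives $L_{X_{I\sigma}}G_l\subset G_{l+c}$ for all $I,\sigma$. On $T$ the operator $L_X$ is $K$-linear in $X$, as long as $X$ annihilates $T$. Therefore $L_{Y_A}G_l\subset G_{l+c}$. Since $L_{Y_A}\theta_f=\theta_{\partial_Af}$, we obtain $N_l\subset G_{cl}$, which proves the estimate. As $n\ge d$, the estimate shows that $N$ is a torsion module over $F[\partial_1,\dots,\partial_n]$.
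\end{proof}

\medskip\noindent\textit{Example.} For equation (\ref{ex1}) the module $T$ is generated by the form $\delta\phi^2-(\phi^2_x/\phi^1_x)\delta\phi^1$. Thus $z=\phi^1$, $u=\phi^2$, and $P$ reads $\Psi_t=\Psi_x=0$. A gauge invariant element of $K=\C(t,x,z,u,\partial_zu,\dots)(v)$ is annihilated by $\partial_z$ and all the $\partial_v$, so it lies in $\C(t,x)$.

\section{Characteristics and an involutive normal form}

By (\ref{chain}), a gauge transformation acts on $F$ through the derivatives $\partial_\alpha$ transverse to space-time. So far nothing prevents these from being of high order in terms of the $D_i$. We now show that they are of first order.

The graded module $\gr N=\bigoplus_l N_l/N_{l-1}$ is finitely generated over $F[\xi_1,\dots,\xi_n]$. Its support is the characteristic variety $\Char P$. This is a cone defined over $F$, of dimension at most $d-1$ by Proposition \ref{growth}. We use the following theorem of Gabber \cite{Gab}: for a finitely generated module with a good filtration over a filtered $\mathbb Q$-algebra with commutative Noetherian associated graded ring, every minimal prime of the annihilator of the graded module is closed under the Poisson bracket. In our case the bracket is
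$$
\{f,g\}=\frac{\partial f}{\partial\xi_A}\,\partial_Ag-\partial_Af\,\frac{\partial g}{\partial\xi_A}\,.
$$

For an $F$-algebra $S$ put $Q_S=\Omega^1_S/SN$. This is functorial in $S$, and $Q_K=Q$. Let $\bar K$ be the algebraic closure of $K$. All derivations of $K$ extend uniquely to $\bar K$, and $Q_{\bar K}=\bar K\otimes_KQ$.

\begin{lem}\label{rank}
For any point $\xi\in\bar K^n$ of $\Char P$, the form $\varpi=d\xi_A\wedge dy^A$ satisfies $\varpi^d=0$ in $\Lambda^{2d}Q_{\bar K}$.
\end{lem}

\begin{proof}
Let $W$ be an irreducible component of $\Char P$ over $F$. Denote its ideal by $J$, its function field by $S$, and its dimension by $e\le d-1$. Then $Q_S$ is the quotient of the $2n$-dimensional $S$-space with basis $dy^A,d\xi_A$ by the span of the forms
$$
dg=\partial_Ag\,dy^A+\frac{\partial g}{\partial\xi_A}\,d\xi_A\,,\qquad g\in J\,.
$$
This span has dimension $n-e$, and by Gabber's theorem it is isotropic. So the dual of $Q_S$ is a coisotropic subspace of dimension $n+e$, on which $\varpi$ has rank $2e$. Hence $\varpi^d=0$ over $S$.

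We claim that this vanishing passes from any irreducible variety $W$ to an irreducible subvariety $W'$. It suffices to treat codimension one. Let $O$ be the local ring of the normalization of $W$ at a prime lying over $W'$. It is a discrete valuation ring, essentially of finite type over a field $F$ of characteristic zero, and hence essentially smooth over $F$. So $Q_O$ is an extension of the free module $\Omega^1_{O/F}$ by the free module on the $dy^A$, and is itself free. Thus $\varpi^d=0$ over $O$, and therefore over its residue field $S''$. This field is a finite extension of $S'=F(W')$, so $Q_{S''}=S''\otimes_{S'}Q_{S'}$. The claim follows.

Now take for $W'$ the Zariski closure of $\xi$ over $F$, and use the embedding $F(W')=F(\xi)\subset\bar K$.
\end{proof}

Put $p_i=\xi_AD_iy^A$. This is the restriction of the covector $\xi$ to space-time.

\begin{thm}\label{nonchar}
If $\xi\in\bar K^n$ is a point of $\Char P$ and $p_1=\dots=p_d=0$, then $\xi=0$.
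\end{thm}

\begin{proof}
Let $\eta=\xi_Ady^A\in Q_{\bar K}$. Since $i_{D_i}\eta=p_i=0$, the form $\eta$ lies in $\bar M=\bar K\otimes_KM$. By Cartan's formula,
$$
i_{D_i}d\eta=D_i\eta\in\bar M\,,\qquad i_{D_j}i_{D_i}d\eta=0\,.
$$
By Lemma \ref{rank}, $(d\eta)^d=0$. Contracting this identity with $D_1,\dots,D_d$, we get
$$
D_1\eta\wedge\dots\wedge D_d\eta=0\,.
$$
So $c^iD_i\eta=0$ for some nonzero $c\in\bar K^d$. But $\bar M$ embeds in $\bar K[D_1,\dots,D_d]^r$ and has no torsion. Hence $\eta=0$, and $\xi=0$ because the $dy^A$ are independent.
\end{proof}

The image of $\Char P$ under $\xi\mapsto p$ is a cone of dimension less than $d$. It therefore misses some nonzero covector $dt$ with constant rational components. We complete $t$ to linear coordinates $(t,x^\mu)$, $\mu=1,\dots,d-1$, keeping the ranking and the functions $z,u,v$ as they were. By Theorem \ref{nonchar}, the spatial components $p_\mu=\xi_\mu+D_\mu z^\alpha\,\xi_\alpha$ have no common nonzero root on $\Char P$. So the quotient of $K\otimes_F\gr N$ by the $p_\mu$ is finite-dimensional, that is,
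\begin{equation}\label{gen}
K\otimes\gr_{l+1}N=\sum_\mu p_\mu\,(K\otimes\gr_lN)\qquad\text{for large }l\,.
\end{equation}

Let $w$ be the collection of all the $u_\kappa$ with $|\kappa|\le l$. Introduce indeterminates $\lambda^\alpha_\mu$ and put $w_\mu=(\partial_\mu+\lambda^\alpha_\mu\partial_\alpha)w$.

\begin{prop}\label{first}
For large $l$ there is a polynomial $\Lambda(y,w,\lambda)$, whose value at $\lambda^\alpha_\mu=D_\mu z^\alpha$ is a nonzero element of $K$, such that in $F(\lambda)$
\begin{equation}\label{VZ}
\partial_tw=V(y,w,\lambda,w_\mu)\,,\qquad \partial_\alpha w=Z_\alpha(y,w,\lambda,w_\mu)\,.
\end{equation}
Here $V$ and $Z_\alpha$ are polynomials, affine in the $w_\mu$, divided by $\Lambda$.
\end{prop}

\begin{proof}
Only the derivatives $u_\kappa$ of order $l+1$ have to be expressed. Identify them with the monomials $\xi^\kappa e_u$ of the free graded $F[\xi]$-module $\Phi$ with one generator $e_u$ for each $u$. Let $\mathcal R$ be the kernel of the map $\Phi\to\gr N$. The linear relations among the $\theta_{u_\kappa}$, $|\kappa|\le l$, are spanned by the differentials of the polynomial relations $g(y,w)=0$. Hence $\mathcal R_l$ is spanned by the symbols
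$$
s(g)=\sum_u\sum_{|\kappa|=l}\frac{\partial g}{\partial u_\kappa}\,\xi^\kappa e_u\,.
$$
For large $l$ we have both (\ref{gen}) and $\mathcal R_{l+1}=\sum_A\xi_A\mathcal R_l$. So $K\otimes\Phi_{l+1}$ is spanned by the elements $\xi_As(g)$ and $p_\mu\xi^\kappa e_u$, $|\kappa|=l$.

Now regard the identities $\partial_Ag=0$ and $(\partial_\mu+\lambda^\alpha_\mu\partial_\alpha)w=w_\mu$ as inhomogeneous linear equations for the derivatives of order $l+1$. At $\lambda^\alpha_\mu=D_\mu z^\alpha$ their linear parts are the spanning elements just listed. Some maximal minor $\Lambda$ is therefore nonzero there, and Cramer's rule gives (\ref{VZ}).
\end{proof}

We fix such an $l$ and enlarge $\Delta$ so that $\Lambda(y,w,D_\mu z)$ is invertible in $\A_\Delta$.

The normal form is obtained by letting the embedding $z(x)$ be arbitrary. Adjoin to $B$ new indeterminates $z^\alpha_\sigma$, $|\sigma|\ge1$, and extend the $\partial_A$ so that they annihilate these. The resulting domain $\hat B$ carries the commuting derivations
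$$
\hat D_i=\partial_i+z^\alpha_{e_i}\partial_\alpha+\sum_{|\sigma|\ge1}z^\alpha_{\sigma+e_i}\frac{\partial}{\partial z^\alpha_\sigma}\,.
$$
Let $\hat E$ be the irreducible system formed by all the differential relations among $z$ and $w$ in $\hat B$. In $V$, $Z_\alpha$, and $\Lambda$ we now read $\lambda$ and $w_\mu$ as the spatial derivatives of $z$ and $w$.

\begin{thm}\label{normal}
Where $\Lambda\neq0$, the system $\hat E$ has the form (\ref{NF}), with finitely many constraints $C$ involving no time derivatives. Its module of gauge symmetries is free, with the commuting transformations (\ref{GT}) as a basis. The local functions $z$, $w$ map regular solutions of $E$ to solutions of $\hat E$. They map a gauge transformation of $E$ to the transformation (\ref{GT}) whose parameters are the variations of the $z^\alpha$.
\end{thm}

\begin{proof}
The evolution equation follows from (\ref{VZ}). Consider the ring generated by $x$, $1/\Lambda$, and the $\hat D$-derivatives of $z$ and $w$. The $\partial_A$ commute with the $\hat D_i$, so by (\ref{VZ}) they preserve this ring. Hence it contains $B$ and equals $\hat B[1/\Lambda]$.

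The evolution equation eliminates the time derivatives of $w$ from any relation. What remains is a polynomial in those $z^\alpha_\sigma$ that contain a time derivative, with coefficients depending on $x$ and the spatial jets of $z,w$. These $z^\alpha_\sigma$ are algebraically independent over the spatial jets, so the coefficients are relations themselves. They are the constraints, and finitely many of them suffice by the Ritt--Raudenbush basis theorem \cite{Ritt}.

Let $\hat K$ be the field of fractions of $\hat B$. The linearization module of $\hat E$ is the direct sum of $\hat K\otimes_FN$ and the free module on the $\delta z^\alpha$. The first summand is a submodule, on which the $\hat D_i$ act as in (\ref{lie}), and it is torsion by Proposition \ref{growth}. So the gauge symmetries have a basis dual to the $\delta z^\alpha$, namely
$$
\delta_\e=\e^\alpha\partial_\alpha+\sum_{|\sigma|\ge1}\partial^\sigma\e^\alpha\,\frac{\partial}{\partial z^\alpha_\sigma}\,.
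$$
These transformations commute, and by (\ref{VZ}) they are (\ref{GT}). Finally, by (\ref{chain}) the substitution $z^\alpha_\sigma\mapsto D^\sigma z^\alpha$ is a differential homomorphism $\hat B\to\A_\Delta$ that carries the gauge transformations as stated.
\end{proof}

For $d=1$ there are no spatial derivatives, and (\ref{NF}) is an involutive normal form in the sense of \cite{LS1}, with multipliers $\dot z^\alpha$ and commuting gauge generators.

\section{Gauge equivalence and causality}

It remains to prove that no physical information is lost in passing to $P$ or to $\hat E$. A germ $\phi$ of an analytic solution of $E$ at $x_0$ is called \emph{regular} if $\Delta[\phi](x_0)\neq0$. Here $f[\phi]$ is the value on $\phi$ of a local function $f$. A \emph{gauge path} is a family of regular germs $\phi(x,s)$ such that
\begin{equation}\label{path}
\partial_s\phi^a=R^a_I[\phi]\,\e^I\,,
\end{equation}
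where $\phi$ and the $\e^I(x,s)$ are analytic near $\{x_0\}\times[0,1]$. Two germs are \emph{gauge equivalent} if a finite chain of gauge paths joins them.

\begin{lem}\label{taylor}
Let $f\mapsto\tilde f$ be a $\C$-algebra homomorphism from $B$ to the formal power series in finitely many variables at some point $o$. Suppose that $d\tilde f=\widetilde{\partial_Af}\,d\tilde y^A$ for all $f$. Then the series $\Psi$ with $\partial^\kappa\Psi(\tilde y(o))=\tilde u_\kappa(o)$ is a formal solution of $P$, and $\tilde f=f_\Psi(\tilde y)$ for all $f\in B$.
\end{lem}

\begin{proof}
The map $f\mapsto\sum_\kappa\widetilde{\partial^\kappa f}(o)\,(y-\tilde y(o))^\kappa/\kappa!$ is a homomorphism commuting with the $\partial_A$, so $\Psi$ solves $P$. The differences $r_f=\tilde f-f_\Psi(\tilde y)$ vanish at $o$ and satisfy $dr_f=r_{\partial_Af}\,d\tilde y^A$. By induction, they all vanish to every order.
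\end{proof}

By (\ref{chain}), the lemma applies to $\tilde f=f[\phi]$ for a regular germ $\phi$. We denote the resulting series by $\Psi_\phi$. It applies equally to an analytic solution of $\hat E$ with $\Lambda\neq0$.

\begin{lem}\label{conv}
In both cases the series $\Psi$ converges. It is determined by the restrictions of $z$ and $w$ to the hyperplane $t=t_0$ through $x_0$.
\end{lem}

\begin{proof}
Let $h(x^\mu)$ be the restriction of $z$, and put
$$
W(t,x^\mu,\tau)=w_\Psi\bigl(t,x^\mu,h(x^\mu)+\tau\bigr)\,.
$$
Taking $\lambda^\alpha_\mu=\partial_\mu h^\alpha$ in (\ref{VZ}), we find
$$
\frac{\partial W}{\partial t}=V(x,h+\tau,W,\nabla h,\nabla W)\,,\qquad
\frac{\partial W}{\partial\tau^\alpha}=Z_\alpha(x,h+\tau,W,\nabla h,\nabla W)\,.
$$
The right-hand sides are analytic near the base point, since $\Lambda\neq0$ there. At $t=t_0$, $\tau=0$ the series $W$ is the restriction of $w$, which converges. Now apply the Cauchy--Kovalevskaya theorem, including its formal uniqueness statement, successively in $t,\tau^1,\tau^2,\dots$.
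\end{proof}

To go back from $P$ to $E$ we need Riquier's theorem \cite{Riq}, \cite[Ch.~VIII]{Ritt}, for a ranking of the type used in Section 3. Suppose that finitely many analytic equations are solved for distinct derivatives. Call a derivative \emph{free} if it is not a left-hand side or a derivative of one. Assume that each right-hand side involves only $x$ and free derivatives ranking below the left-hand side. Assume also that the system is \emph{passive}: all the ways of expressing a derivative through $x$ and the free ones give the same result. Prescribe the free derivatives at $x_0$, within the domain of the equations, so that their part of the Taylor series converges. The theorem states that there is a unique analytic solution with these data. If the equations and data depend analytically on a parameter $s$, so does the solution, since $s$ can be treated as one more independent variable.

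We also fix a reduced Gr\"obner basis $g_\nu$ of the left submodule of $\D^r$ generated by the rows $R^a=(R^a_I)$, for the same type of ranking. Write
$$
g_\nu=C_{\nu a}R^a\,,\qquad R^a=H^{a\nu}g_\nu\,,
$$
and enlarge $\Delta$ for the last time, so that all these operators have coefficients in $\A_\Delta$. Since $\Delta\in B[v]$, each solution $\Psi$ of $P$ turns it into a polynomial $\Delta_\Psi(y;v)$ in finitely many $v$'s.

\begin{thm}\label{orbit}
\textup{(a)} A germ $\Psi$ of an analytic solution of $P$ at $y_0=(x_0,z_0)$ equals $\Psi_\phi$ for some regular germ $\phi$ at $x_0$ if and only if the polynomial $\Delta_\Psi(y_0;v)$ is nonzero.

\textup{(b)} Regular germs $\phi_0$, $\phi_1$ at $x_0$ are gauge equivalent if and only if $\Psi_{\phi_1}$ is the analytic continuation of $\Psi_{\phi_0}$ along a path in the subspace $x=x_0$.
\end{thm}

\begin{proof}
(a) Let $\Psi$ be an analytic solution of $P$ near $y_0$, and give the $v$'s arbitrary values. By Proposition \ref{split}, this defines a homomorphism $B[v]\to\C$. Sending $f$ to the series with Taylor coefficients $D^\sigma f$, evaluated in this way, gives a differential homomorphism $B[v]\to\C[[x-x_0]]$. Its restriction to $\A$ is a formal solution $\phi$ of $E$ with the prescribed parametric derivatives. By Lemma \ref{taylor}, this solution satisfies
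\begin{equation}\label{fiber}
u=\Psi(y)\,.
\end{equation}

Regard (\ref{fiber}) as a system of equations for $\phi$. Its free derivatives are the parametric ones. The equations $\partial_qu=0$ for $q>u$ belong to $P$, so the right-hand sides have the form required by Riquier's theorem. The system is passive, since we have just found a formal solution for all values of the free derivatives at every point. So $\phi$ is analytic whenever its parametric part converges. It is regular if $\Delta_\Psi(y_0;v)\neq0$ at the chosen values, and then $\Psi_\phi=\Psi$. Conversely, a regular germ $\phi$ solves (\ref{fiber}) with $\Psi=\Psi_\phi$, and $\Delta[\phi](x_0)$ is a value of $\Delta_\Psi(y_0;v)$. This proves (a).

(b) Let $\phi(x,s)$ be a gauge path. By (\ref{chain}) and (\ref{path}), Lemma \ref{taylor} applies in the variables $(x,s)$ at any point $(x_0,s_0)$. Hence $u_\kappa[\phi]=\partial^\kappa\Psi(y[\phi])$ near this point, where $\Psi$ is the germ attached to $\phi(\cdot,s_0)$. The neighborhood can be taken independent of $\kappa$, as both sides are analytic on a fixed one. So the germs attached to $\phi(\cdot,s)$ are analytic continuations of one another.

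For the converse, cover the path of continuation by a chain of polydiscs centered on $x=x_0$. On none of them does $\Delta_\Psi(x_0,z;v)$ vanish identically, and the complement of its zero set is connected and dense. So we can join the parametric data of $\phi_0$ and $\phi_1$ by a polygonal line on which $\Delta_\Psi\neq0$. We may assume that the line has a single segment, lying over one polydisc. Solving (\ref{fiber}) along the segment, we obtain regular solutions $\phi(x,s)$ of $E$ that join $\phi_0$ to $\phi_1$. By uniqueness, they are analytic near $\{x_0\}\times[0,1]$. We must find parameters $\e^I$ satisfying (\ref{path}).

Put $\chi^a=\partial_s\phi^a$. For $f\in B$ we have $f[\phi]=f_\Psi(y[\phi])$, with $\Psi$ independent of $s$. Since $\A_\Delta=B[v][1/\Delta]$, it follows that
$$
\partial_sf[\phi]=\sum_q(\partial_qf)[\phi]\,\partial_sq[\phi]\qquad\text{for all }f\in\A_\Delta\,.
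$$
Thus $\chi$ annihilates every element of $T$ with coefficients in $\A_\Delta$. In other words, for operators $U_a$ with coefficients in $\A_\Delta$,
\begin{equation}\label{compat}
U_aR^a=0\quad\Longrightarrow\quad U_a[\phi]\chi^a=0\,.
\end{equation}
Consider the linear system $g_\nu[\phi]\,\e=C_{\nu a}[\phi]\chi^a$. It is solved for the leading derivatives of $\e$. Its passivity conditions come from the relations $L^\nu g_\nu=0$ obtained by reducing the $S$-polynomials. The $g_\nu$ are monic, so the $L^\nu$ have coefficients in $\A_\Delta$. The conditions read $(L^\nu C_{\nu a})[\phi]\chi^a=0$, and they hold by (\ref{compat}). Riquier's theorem with zero data now gives a solution $\e$, analytic near $\{x_0\}\times[0,1]$. Applying (\ref{compat}) to the identity $R^a=H^{a\nu}C_{\nu b}R^b$, we conclude that
$$
\chi^a=H^{a\nu}C_{\nu b}\chi^b=H^{a\nu}g_\nu\e=R^a_I\e^I\,.\qedhere
$$
\end{proof}

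\begin{cor}\label{equiv}
Two regular germs of solutions of $E$ are gauge equivalent if and only if their images are gauge equivalent as solutions of $\hat E$ with $\Lambda\neq0$. The gauge classes of $\hat E$ obtained in this way are those with $\Delta_\Psi(x_0,z;v)\not\equiv0$.
\end{cor}

\begin{proof}
By Lemmas \ref{taylor} and \ref{conv}, a solution of $\hat E$ with $\Lambda\neq0$ is the same as a pair $(\Psi,z(x))$ with $\Lambda\neq0$. Any analytic deformation of $z(x)$ at fixed $\Psi$ that keeps $\Lambda\neq0$ is a gauge path, with $\e=\partial_sz$. So the first two paragraphs of the proof of (b) establish (b) for $\hat E$ as well. Now compare the two classifications and use (a).
\end{proof}

\begin{cor}\label{causal}
There is an integer $j$, depending only on $E$, with the following property. If the derivatives of order at most $j$ of two regular germs agree on the hyperplane $t=t_0$, then the germs are gauge equivalent.
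\end{cor}

\begin{proof}
Choose $j$ so that $z,w\in\A_\Delta$ are expressed through derivatives of order at most $j$. The two germs then have the same $\Psi$ by Lemma \ref{conv}, and Theorem \ref{orbit} applies.
\end{proof}

Thus the local gauge symmetries account for all the indeterminism of the theory.

\section{Gauge symmetries of wave fields}

A gauge transformation acts on the linearized invariants $\omega\in T$ by the Lie derivative,
$$
\delta_\e\omega=\sum_\sigma\partial^\sigma\e\;L_{X_\sigma}\omega\,.
$$
We treat one generator at a time and omit the index $I$. By (\ref{lie}) and (\ref{gen}), this action is given on the generators $\theta_w$ by a matrix differential operator of first order. So, on a generic background, a theory with finitely many fields has no gauge symmetry that acts on the physical modes by essentially higher derivatives. In relativistic theories more is true.

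We say that $E$ \emph{describes wave fields} if two conditions hold. First, there are a nondegenerate symmetric matrix $g^{ij}$ over $K$ and finitely many generators $\omega_a$ of $T$ such that
\begin{equation}\label{wave}
\Box\omega_a\in\Gamma_1\,,\qquad\text{where}\quad\Box=g^{ij}D_iD_j\,,\quad \Gamma_l=\sum_a\D_l\,\omega_a\,.
\end{equation}
Second, $\dim_K\Gamma_l$ grows as $l^{d-1}$, that is, there is at least one propagating degree of freedom.

The first condition can be checked by gauge fixing. Suppose that imposing linear conditions $\gamma_1,\dots,\gamma_k\in\Omega$, independent over $\D$, makes each $\Box\delta\phi^a$ equal to first-order terms. The module $\sum_i\D\gamma_i$ is free, so $T$ embeds in the quotient of $\Omega$ by it. A basis of a sufficiently high term of the induced filtration of $T$ then satisfies (\ref{wave}). The linearized harmonic and Lorenz gauges for the Einstein--Yang--Mills equations are of this kind.

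\begin{thm}\label{CM}
Let $d\ge3$ and let $E$ describe wave fields. Then the generators $\omega_a$ of $T$ can be chosen so that every gauge transformation acts on them as
\begin{equation}\label{tensor}
\delta_\e\omega_a=\zeta^i_\e\,D_i\omega_a+(m_\e)_a^b\,\omega_b\,.
\end{equation}
The vector field $\zeta_\e$ and the matrix $m_\e$ are linear differential expressions in $\e$ with coefficients in $K$.
\end{thm}

\begin{proof}
Say that an operator on $T$ has \emph{order at most $k$} if it maps $\Gamma_l$ to $\Gamma_{l+k}$ for all large $l$. By (\ref{wave}), $\Box$ has order at most one. Choose $c$ so that $L_{X_\sigma}\omega_a\in\Gamma_c$ for all $\sigma$, and $L_{X_\sigma}\omega_a=0$ for $|\sigma|>c$. By (\ref{comm}), the form $L_{X_\sigma}D^\tau\omega_a$ lies in $\Gamma_{|\tau|+c}$ and in $\Gamma_{|\tau|-|\sigma|+2c}$. So the orders of the $L_{X_\sigma}$ are bounded, and those with $|\sigma|\ge2c$ preserve every $\Gamma_l$.

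Consider the operators
$$
\mathcal L_\sigma=L_{X_\sigma}-a^i_\sigma D_i\,,
$$
where finitely many of the $a^i_\sigma\in K$ are nonzero. It suffices to choose the $a^i_\sigma$ so that all the $\mathcal L_\sigma$ have order at most zero. Then (\ref{tensor}) holds with $\zeta^i_\e=\sum_\sigma a^i_\sigma\partial^\sigma\e$ for a basis of $\Gamma_l$, with $l$ large.

Suppose that the highest order of the $\mathcal L_\sigma$ is $k\ge1$, and let $j$ be the largest $|\sigma|$ for which it is attained. Put $\G=\bigoplus_{l\ge l_0}\Gamma_l/\Gamma_{l-1}$. This is a finitely generated graded module over
$$
O=K[p]/(g^{ij}p_ip_j)\,.
$$
For large $l_0$, no nonzero element of $\G$ is annihilated by all the $p_i$. The commutators of $\mathcal L_\sigma$ with functions have order at most zero, and those with the $D_i$ have order at most $k$. So $\mathcal L_\sigma$ induces an $O$-linear endomorphism $S_\sigma$ of $\G$ of degree $k$.

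By (\ref{comm}),
$$
[\mathcal L_\sigma,\Box]=2g^{ii'}D_i\mathcal L_{\sigma-e_{i'}}+g^{ii'}\mathcal L_{\sigma-e_i-e_{i'}}+b_\sigma\,,\qquad b_\sigma\in\D_2\,.
$$
Let $|\sigma|=j+1$. Then $\mathcal L_\sigma$ has order at most $k-1$, so the left-hand side has order at most $k$. The same bound holds for the second term on the right. Take the symbols of degree $k+1$, multiply by $\pi^\sigma$, where $\pi_1,\dots,\pi_d$ are new variables, and sum over $|\sigma|=j+1$. With $S=\sum_{|\sigma|=j}S_\sigma\pi^\sigma$, we get on $\G[\pi]$
\begin{equation}\label{symb}
2\,g(p,\pi)\,S=
\begin{cases}0\,,&k\ge2\,,\\ -b(p,\pi)\,,&k=1\,.\end{cases}
\end{equation}
Here $g(p,\pi)=g^{ii'}p_i\pi_{i'}$, and $b(p,\pi)$ is a scalar polynomial, quadratic in $p$ and homogeneous of degree $j+1$ in $\pi$.

Multiplication by $g(p,\pi)$ is injective on $\G[\pi]$. Indeed, its coefficients generate the ideal $(p_1,\dots,p_d)$, which lies in no associated prime of $\G$. If $k\ge2$, we get $S=0$, contrary to the choice of $j$.

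So $k=1$. Since $d\ge3$ and $g$ is nondegenerate, $O$ is a normal domain, and so is $O[\pi]$. By the growth assumption, $\G$ has positive rank over $O$. By the Cayley--Hamilton theorem, $S$ satisfies a monic equation over $O[\pi]$. Over the field of fractions, (\ref{symb}) shows that $S$ is the scalar $-b/2g$. This scalar is therefore integral over $O[\pi]$ and belongs to $O[\pi]$. By homogeneity it equals $\sum_{|\sigma|=j}c^i_\sigma p_i\pi^\sigma$ with $c^i_\sigma\in K$. Using (\ref{symb}) and the injectivity once more, we obtain $S_\sigma=c^i_\sigma p_i$ on $\G$ for $|\sigma|=j$.

Adding $c^i_\sigma$ to $a^i_\sigma$ makes all the $\mathcal L_\sigma$ with $|\sigma|\ge j$ of order at most zero. After at most $j+1$ such steps this holds for every $\sigma$.
\end{proof}

Without the wave condition the conclusion can fail.

\medskip\noindent\textit{Example.} Let $d=3$ and $n=4$. Take for $P$ the system
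$$
\Psi_{02}=\Psi_{11}\,,\qquad\Psi_{03}=\Psi_{12}\,,\qquad\Psi_{13}=\Psi_{22}\,,
$$
with $x=(y^0,y^1,y^2)$ and $z=y^3$. Its characteristic variety is the cone over the twisted cubic. Form $\hat B$ as in Section 4. The conormal $(-z_0,-z_1,-z_2,1)$ does not lie on this cone, because the $z_i$ are indeterminates. So the proofs of Proposition \ref{first} and Theorem \ref{normal} apply, and they give a field theory $\hat E$ in three dimensions with the gauge symmetry $\delta_\e z=\e$.

If (\ref{tensor}) held for this theory, some operator $L_{X_0}-a^i\hat D_i$ would preserve a filtration of $T$ by finite-dimensional subspaces. But it acts on $\hat K\otimes\gr N$, the coordinate ring of the cone, as multiplication by $\xi_3-a^ip_i$. This linear form is nonzero on the cone, since the twisted cubic lies in no plane. So the iterates of the operator applied to $\theta_\Psi$ are linearly independent, a contradiction. The gauge symmetry of $\hat E$ is thus not a combination of a diffeomorphism and an internal transformation.

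\section{Conclusion}

The gauge content of an algebraic field theory can be read off in three steps. Linear algebra over $\D$ gives the gauge generators and the module $T$. A ranking then splits the derivatives of the fields into the coordinates $y$ of an ambient space, the physical fields $u$ on that space, and the pure gauge variables $v$. Finally, since space-time is not characteristic in the ambient space, the dynamics close on finitely many derivatives $w$ of the physical fields, and one arrives at (\ref{NF}). The solutions of the reduced system classify the gauge orbits, and they are determined by the Cauchy data.

These results have a definite scope. They concern finitely many fields and hold off the hypersurface $\Delta=0$. That hypersurface may contain special backgrounds, such as a vacuum with Killing vectors, about which we claim nothing. The classification of orbits is a statement about germs of complex analytic solutions, and it says nothing about smooth or global ones. The dimension $n$ depends on the ranking and need not be minimal. In mechanics, the involutive form together with a weak Poisson structure is the input for deformation quantization \cite{LS1}. Theorem \ref{normal} supplies the first of these ingredients in field theory. The existence of a local weak Poisson structure for (\ref{NF}) is a separate question, which we have not addressed.

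\end{document}
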